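\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Kyle-Back equilibrium with risk aversion]{A short proof of equilibrium
in the Kyle-Back model with risk aversion}
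\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bose and Ekren proved that Kyle's continuous time model has an equilibrium when
the informed trader has exponential utility with small risk aversion and the
value of the asset has a strongly log-concave or compactly supported law. We
give a short, self-contained proof of their theorem. The terminal pricing rule,
which they obtain from Schauder's theorem, is found here by minimizing an
explicit functional, and the equilibrium is then read off from an ordinary
Brownian bridge. The argument works for every value of the risk aversion
parameter.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof that the insider trading model of Kyle
\cite{kyle} and Back \cite{ba} has an equilibrium when the informed trader is
risk averse. In that model one trader knows the terminal value $\tilde v$ of an
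asset. Her orders reach a market maker mixed with those of noise traders, and he
sets the price from the aggregate flow. In equilibrium the price is the market
maker's conditional expectation of $\tilde v$, and the trader's strategy is her
best response to the way prices are set.

For exponential utility and Gaussian $\tilde v$, the model was solved by Baruch
\cite{baruch} and Cho \cite{c}. Shi \cite{s} treated non-Gaussian values. As
described in \cite{be}, his result requires bounded prices and a smaller class
of strategies, but no condition on the risk aversion. The theorem we reprove is
\cite[Theorem 4.1]{be}, due to Bose and Ekren. It covers strongly log-concave
and compactly supported laws, with optimality among continuous semimartingale
strategies, for small risk aversion. Their proof solves a quasilinear parabolic
equation for each terminal condition, shows that the solution depends
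continuously on that condition, applies Caffarelli's contraction theorem and
Schauder's theorem, and concludes with the Markov bridges of \cite{ccd}. The
simplest earlier proof known to us is in their sequel \cite{be2}, which treats
several assets and strongly log-concave laws. There a Cole--Hopf formula
replaces the parabolic theory. The fixed point argument, the stability estimates
for transport maps that it needs, a filtering problem and the smallness
assumption remain.

The central difficulty is a circularity. The terminal price must transport the
law of a state variable to the law of $\tilde v$, but the dynamics of that state
variable depend on the pricing rule. We observe that this condition is the first
order condition for minimizing
\begin{equation}\label{eq:J}
J(\psi)=\frac1\gamma\ln\int e^{\gamma\psi}\,d\rho+\int\psi^c\,d\nu .
\end{equation}
Here $\gamma$ is the risk aversion, $\nu$ is the law of $\tilde v$, $\rho$ is a
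fixed Gaussian law and $\psi^c$ is the convex conjugate of $\psi$. Fatou's lemma
gives a minimizer, so no fixed point theorem and no continuous dependence
estimate is needed. For the dynamic part we use a coordinate in which the
equilibrium state is a Brownian bridge. Girsanov's theorem then takes the place
of filtering and of general Markov bridges. Neither step requires $\gamma$ to be
small. Like \cite{be}, we consider a single asset.

Several ingredients are borrowed. The form of the equilibrium and the
decomposition of the trader's wealth come from \cite{be}, which builds on
\cite{ba,c} and on the link with optimal transport in \cite{cel}. The Cole--Hopf
formula is used in \cite{be2}. The coordinate $\chi$ appears in \cite{be,be2}
and is taken as the state variable in \cite{cen}. Our minimization follows the
variational treatment of moment measures by Cordero-Erausquin and Klartag
\cite{ck} (see also \cite{sa}), and the first variation is computed as in
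Gangbo's proof of Brenier's theorem \cite{ga}. Formally, \eqref{eq:J} is dual to
one step of the scheme of \cite{jko}. The bound on the slope of the terminal
price is a one-dimensional version of Caffarelli's maximum principle argument
\cite{caf}. Mixing Brownian bridges over their endpoint is the classical
construction of a Schr\"odinger bridge \cite{fo}. Such bridges are applied to
Kyle models with trading costs in \cite{ac}, and a change of variables of the
form \eqref{eq:Xi} also occurs in Schr\"odinger--Bass transport \cite{sbb,hpt}.
Our contribution is the variational construction of the equilibrium, the short
proof it allows, and the removal of the smallness assumption.

Section \ref{s.formulation} recalls the model. Section \ref{s.fp} states the
analytic results and defines the pricing rule, and Section \ref{s.mr} states the
equilibrium theorem. That theorem is proved in Section \ref{s.proof}, and the
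results of Section \ref{s.fp} are proved in Section \ref{s.construct}. No result
of \cite{be} or \cite{be2} is used in the proofs.

\subsection{Notations}
The constants $T,\sigma,\gamma>0$ are fixed, and
$$\tau=\sigma^2T,\qquad s_t=\sigma^2(T-t).$$
Let $B$ be a Brownian motion and $\tilde v$ an independent random variable with
law $\nu$. The augmented filtration generated by $\tilde v$ and $B$ is
$(\cF_t)$, so $\tilde v$ is $\cF_0$-measurable. We write $F_\mu$ and $f_\mu$ for
the distribution function and the density of a law $\mu$, and
$\psi^c(v)=\sup_y\,(vy-\psi(y))$.

The space $\Lambda=[0,T]\times C([0,T];\R)$ carries the pseudometric
$|t-t'|+\sup_r|y_{r\wedge t}-y'_{r\wedge t'}|$. A continuous functional $H$ on
$\Lambda$ belongs to $C^{1,2}(\Lambda)$ if there are continuous functionals
$\pa_tH,\pa_yH,\pa_{yy}H$ such that
$$dH(t,Y_\cdot)=\pa_tH\,dt+\pa_yH\,dY_t+\tfrac12\pa_{yy}H\,d\langle Y\rangle_t$$
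for every continuous semimartingale $Y$ with bounded characteristics.

\section{Problem Formulation}\label{s.formulation}

We use the model and the definitions of \cite{be}. The noise traders hold
$Z=\sigma B$ and the informed trader holds $X$. The market maker observes
$Y=X+Z$, whose augmented filtration is $(\cF^m_t)$, and quotes
$P_t=H(t,Y_\cdot)$. The informed trader's terminal wealth is
$$W_T=\int_0^T(\tilde v-P_t)\,dX_t-\langle X,P\rangle_T .$$

\begin{defn}
The set $\cH$ of pricing rules consists of the $H\in C^{1,2}(\Lambda)$ with
$\pa_yH>0$ and
$\E\big[H^2(T,Z_\cdot)+\int_0^TH^2(t,Z_\cdot)\,dt\big]<\infty$.
\end{defn}

\begin{defn}
For $H\in\cH$, the set $\cA(H)$ of admissible strategies consists of the
continuous $(\cF_t)$-semimartingales $X$ with $X_0=0$ and $\E[\cE_T]=1$, where
$$\cE_t=\exp\Big(\gamma\sigma\int_0^t(\tilde v-P_r)\,dB_r
-\frac{\gamma^2\sigma^2}{2}\int_0^t(\tilde v-P_r)^2\,dr\Big).$$
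\end{defn}

\begin{defn}
An equilibrium is a pair $H^*\in\cH$, $X^*\in\cA(H^*)$ with two properties.
\begin{itemize}
\item The price $P_t=H^*(t,X^*_\cdot+Z_\cdot)$ is an $(\cF^m_t)$-martingale and
$P_T=\tilde v$ a.s.
\item Against $H^*$, the strategy $X^*$ maximizes
$\E[-\gamma e^{-\gamma W_T}\,|\,\cF_0]$ over $\cA(H^*)$.
\end{itemize}
\end{defn}

\section{A fixed point problem}\label{s.fp}

The following assumption is in force throughout.

\begin{assumption}\label{assum:main}
One of these conditions holds.
\begin{enumerate}
\item[(i)] $f_\nu=e^{-V}$, where $V\in C^3(\R)$ and $V''\ge\kappa>0$.
\item[(ii)] The support of $\nu$ is a compact interval, on which $f_\nu$ is
$C^3$ and $f_\nu\geq\delta>0$.
\end{enumerate}
\end{assumption}

\begin{remark}
This is \cite[Assumption 3.1]{be}. That the support in (ii) is an interval is
implicit there, since $\nu$ is shown to be the image of a positive density under
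a continuous map.
\end{remark}

Let $I$ be the interior of the support of $\nu$, and set
$$m=\E[\tilde v],\qquad c=-\gamma\tau m,\qquad \rho=N(c,\tau).$$
In case (i), let $l$ be the positive root of $\kappa l^2+\gamma l=1/\tau$. Then
$\gamma\tau l<1$ and $l\le(\kappa\tau)^{-1/2}$. In case (ii), let
$l=(\delta\sqrt{2\pi\tau})^{-1}$.

\begin{thm}\label{thm:fixed}
For every $\gamma>0$ there is $\phi\in C^5(\R)$, with $\phi(0)=0$ and
$0<\phi''\le l$, such that $\phi'$ maps $\R$ onto $I$ and pushes the probability
measure
\begin{equation}\label{eq:mu}
\mu(dy)=\frac{e^{\gamma\phi(y)}\rho(dy)}{\int e^{\gamma\phi}\,d\rho}
\end{equation}
forward to $\nu$.
\end{thm}

The proof is in Subsection \ref{ss.fixed}. With this $\phi$, define on
$[0,T]\times\R$
$$h(t,x)=\E\big[e^{\gamma\phi(x+\sigma B_{T-t})}\big],\qquad
U=\frac1\gamma\ln h,\qquad p=\pa_xU,$$
and let $\cL=\pa_t+\frac{\sigma^2}2\pa_{xx}+\gamma\sigma^2p\,\pa_x$.

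\begin{lemma}\label{lem:p}
The functions $U$ and $p$ belong to $C^{1,2}([0,T]\times\R)$ and satisfy
\begin{equation}\label{eq:U}
\pa_tU+\frac{\sigma^2}2\pa_{xx}U+\frac{\gamma\sigma^2}2p^2=0,\qquad
U(T,\cdot)=\phi,\qquad \cL p=0,\qquad p(0,c)=m.
\end{equation}
Moreover $\pa_xp$ is bounded, and $0<\pa_xp\le l\,(1+\gamma s_t\,\pa_xp)$.
\end{lemma}

The proof is in Subsection \ref{ss.lemmas}. Since $p$ is Lipschitz in $x$, for
every continuous path $y$ the equation
\begin{equation}\label{eq:chi}
\chi_t=c+y_t+\gamma\sigma^2\int_0^tp(r,\chi_r)\,dr
\end{equation}
has a unique solution $\chi_t=\chi_t(y)$. Our pricing rule is
\begin{equation}\label{eq:H}
H^*(t,y)=p(t,\chi_t(y)).
\end{equation}

The theorem of \cite{be} is written in another coordinate, which we now
introduce. Let
\begin{equation}\label{eq:Xi}
\Xi(t,x)=x+\gamma s_t\,p(t,x),\qquad \xi_t(y)=\Xi(t,\chi_t(y)).
\end{equation}
As $\pa_x\Xi\ge1$, the map $\Xi(t,\cdot)$ has an inverse $\chi(t,\cdot)$ defined
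on $\R$. We put
$$P(t,\xi)=p(t,\chi(t,\xi)),\qquad\Gamma(t,\xi)=U(t,\chi(t,\xi)).$$
Thus $\chi(t,\xi)=\xi-\gamma s_tP(t,\xi)$ and $H^*(t,y)=P(t,\xi_t(y))$.

\begin{lemma}\label{lem:P}
We have $\cL\Xi=0$, $\chi(0,0)=c$ and $0<\pa_\xi P\le l$. The function $P$
belongs to $C^{1,2}([0,T]\times\R)$, and
\begin{gather}
\pa_tP+\frac{\sigma^2\pa_{\xi\xi}P}{2(1-\gamma s_t\,\pa_\xi P)^2}=0,\qquad
P(T,\cdot)=\phi',\label{eq:P}\\
\Gamma(t,\xi)=\int_t^T\frac{\sigma^2\pa_\xi P(r,0)}{2\,\pa_\xi\chi(r,0)}\,dr
+\int_0^\xi P(t,z)\,dz-\frac{\gamma s_t}2P^2(t,\xi).\label{eq:Gamma}
\end{gather}
\end{lemma}

This lemma is also proved in Subsection \ref{ss.lemmas}.

\section{Main Results}\label{s.mr}

Set $\zeta=(\phi')^{-1}(\tilde v)$. By Theorem \ref{thm:fixed}, $\zeta$ has law
$\mu$.

\begin{thm}\label{thm:eq}
Let Assumption \ref{assum:main} hold and let $\gamma>0$ be arbitrary. The
equation
\begin{equation}\label{eq:X}
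dX^*_t=\frac{\zeta-\xi_t}{T-t}\,dt,\qquad X^*_0=0,\qquad
\xi_t=\xi_t(X^*+Z),
\end{equation}
has a unique solution, and $(H^*,X^*)$ is an equilibrium. In this equilibrium
$\E[-e^{-\gamma W_T}|\cF_0]=-K(\tilde v)$, where
\begin{equation}\label{eq:K}
K(v)=\exp\Big(\frac{\gamma^2\sigma^2Tv^2}2
+\gamma\big(v\chi(0,0)-\Gamma(0,0)\big)-\gamma\phi^c(v)\Big).
\end{equation}
The process $Y/\sigma$ is an $(\cF^m_t)$-Brownian motion, and $\xi$ has the law
of the unique solution of
\begin{equation}\label{eq:xi0}
d\xi^0_t=\frac{\sigma\,dB_t}{\pa_\xi\chi(t,\xi^0_t)},\qquad\xi^0_0=0.
\end{equation}
In particular $\xi^0_T$ has law $\mu$.
\end{thm}

\subsection{Comparison with \cite{be}}
In \cite{be} the function $P$ is defined by \eqref{eq:P}, the function $\chi$ by
$\chi=\xi-\gamma s_tP$, and $\Gamma$ by \eqref{eq:Gamma}. The state $\xi_t$ is
defined by \eqref{eq:chi} with $\chi_t=\chi(t,\xi_t)$. The fixed point condition
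asks that $\phi'$ push the law of $\xi^0_T$ forward to $\nu$. The results above
show that our objects satisfy all of these conditions. The potential $\phi$ also
lies in the class required there. It is $C^5$, we have
$\phi''\le(\kappa\sigma^2T)^{-1/2}$ in case (i), and $l$ does not depend on
$\gamma$ in case (ii). We therefore recover \cite[Theorems 3.1 and 4.1]{be},
without the restriction on $\gamma$. As in \cite{be}, the utility formula is
written without the constant factor $\gamma$. Remark \ref{rem:unique} shows that
there is no other fixed point in their class.

\subsection{Properties of the potential}
If $\nu=N(m,1/\kappa)$, then $\phi'(y)=m+ly$ has the properties in Theorem
\ref{thm:fixed}. So the bound $\phi''\le l$ is sharp in case (i), and $l$ is the
slope found by Cho \cite{c}. For general $\nu$, formula \eqref{eq:K} shows that
the average certainty equivalent $-\gamma^{-1}\int\ln K\,d\nu$ equals $J(\phi)$
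up to a constant that does not depend on $\phi$. This is the economic meaning of
\eqref{eq:J}.

\section{Proof of Theorem \ref{thm:eq}}\label{s.proof}

We first check that $H^*\in\cH$. Gronwall's lemma gives
$|\chi_t(y)-\chi_t(y')|\le C\sup_{r\le t}|y_r-y'_r|$, and $\chi_t(y)$ is
continuous in $t$. Hence $\chi_t(y)$ is a continuous functional on $\Lambda$.
Let $Y$ be a continuous semimartingale and $\chi_t=\chi_t(Y)$. If $w\in C^{1,2}$
satisfies $\cL w=0$, then It\^o's formula gives
\begin{equation}\label{eq:ito}
dw(t,\chi_t)=\pa_xw\,dY_t+\tfrac12\pa_{xx}w\,(d\langle Y\rangle_t-\sigma^2dt).
\end{equation}
Taking $w=p$ shows that $H^*\in C^{1,2}(\Lambda)$, with $\pa_yH^*=\pa_xp>0$.
Since $\pa_xp$ is bounded, it also shows that $H^*(t,Z_\cdot)$ is a square
integrable martingale. Thus $H^*\in\cH$.

Taking $w=\Xi$ shows that $\xi_t(Z)$ solves \eqref{eq:xi0}. The coefficient of
that equation is bounded and locally Lipschitz, so the solution is unique and
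$\xi^0=\xi_\cdot(Z)$.

\subsection{Problem of the market maker}\label{ss.mm}
By \eqref{eq:chi} and \eqref{eq:Xi}, equation \eqref{eq:X} is equivalent to
$$d\chi_t=\frac{\zeta-\chi_t}{T-t}\,dt+\sigma\,dB_t,\qquad\chi_0=c,$$
because the two terms containing $p$ cancel. The unique solution of this linear
equation is
\begin{equation}\label{eq:bridge}
\chi_t=c+\frac tT(\zeta-c)+\beta_t,\qquad
\beta_t=(T-t)\int_0^t\frac{\sigma\,dB_r}{T-r}.
\end{equation}
With $\beta_T=0$, the process $\beta$ is a continuous Brownian bridge: it has
the law of $Z_t-\frac tTZ_T$ \cite[Section 5.6.B]{ks}. It is independent of
$\zeta$. Since $\E|\beta_t|\le\sigma\sqrt{T-t}$, the drift
$\frac{\zeta-c}T-\frac{\beta_t}{T-t}$ is a.s.\ integrable on $[0,T]$. So $X^*$
is well defined and absolutely continuous on $[0,T]$. Moreover
$\xi_T=\chi_T=\zeta$ and $P_T=\phi'(\zeta)=\tilde v$.

Let $\Q$ be the law of $c+Z$, and let $\omega$ be the canonical process. The
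process $c+Z$ also has the form \eqref{eq:bridge}, with an endpoint of law
$\rho$ that is independent of the bridge. Since $\zeta$ has the law
\eqref{eq:mu}, the law of $\chi$ has density $e^{\gamma\phi(\omega_T)}/h(0,c)$
with respect to $\Q$. The density process is $h(t,\omega_t)/h(0,c)$, and
$$dh(t,\omega_t)=h(t,\omega_t)\,\gamma p(t,\omega_t)\,d\omega_t .$$
By Girsanov's theorem,
$$Y_t=\chi_t-c-\gamma\sigma^2\int_0^tp(r,\chi_r)\,dr$$
has the law of $Z$. Therefore $Y/\sigma$ is an $(\cF^m_t)$-Brownian motion,
$P_t=H^*(t,Y_\cdot)$ is an $(\cF^m_t)$-martingale, and $\xi_\cdot(Y)$ has the
law of $\xi_\cdot(Z)=\xi^0$.

\subsection{Informed trader's problem}\label{ss.insider}
We begin with the admissibility of $X^*$. We use the piecewise form of Novikov's
criterion \cite[Corollary 3.5.14]{ks}: the stochastic exponential of
$\int\theta\,dB$ is a martingale if $[0,T]$ splits into finitely many intervals
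on each of which $\E\exp(\frac12\int\theta_t^2dt)<\infty$.

Since $\tilde v$ is independent of $B$, we may fix $\tilde v=v\in I$. By
\eqref{eq:bridge} and the Lipschitz property of $p$, we have
$|v-P_t|\le C_v(1+|\beta_t|)$. The variable $\beta_t$ is centered Gaussian with
variance at most $\tau$. On an interval of length $\e$, Jensen's inequality
gives
$$\E\exp\Big(\frac{\gamma^2\sigma^2}2\int_a^{a+\e}(v-P_t)^2dt\Big)
\le\sup_t\E\exp\Big(\frac{\e\gamma^2\sigma^2C_v^2}2(1+|\beta_t|)^2\Big),$$
which is finite for small $\e$. Hence $\E[\cE_T|\tilde v=v]=1$, and
$X^*\in\cA(H^*)$.

Now let $X\in\cA(H^*)$ be arbitrary, with $\chi_t=\chi_t(X+Z)$ and
$P_t=p(t,\chi_t)$. Then
\begin{gather*}
d\chi_t=dX_t+dZ_t+\gamma\sigma^2P_t\,dt,\qquad
d\langle X,P\rangle_t=\pa_xp\;d\langle X,X+Z\rangle_t,\\
d\langle\chi\rangle_t=\sigma^2dt+2\,d\langle X,X+Z\rangle_t-d\langle X\rangle_t .
\end{gather*}
By It\^o's formula and \eqref{eq:U},
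$$dU(t,\chi_t)=P_t\,d\chi_t-\frac{\gamma\sigma^2}2P_t^2\,dt
+d\langle X,P\rangle_t-\frac12\pa_xp\;d\langle X\rangle_t .$$
Since $2(\tilde v-P_t)P_t+P_t^2=\tilde v^2-(\tilde v-P_t)^2$, it follows that
\begin{align*}
d\big(\tilde v\chi_t-U(t,\chi_t)\big)
={}&(\tilde v-P_t)\,dX_t-d\langle X,P\rangle_t+(\tilde v-P_t)\,dZ_t\\
&+\frac{\gamma\sigma^2}2\big(\tilde v^2-(\tilde v-P_t)^2\big)dt
+\frac12\pa_xp\;d\langle X\rangle_t .
\end{align*}
We integrate over $[0,T]$ and use $c=\chi(0,0)$ and $U(0,c)=\Gamma(0,0)$ to get
$$e^{-\gamma W_T}=K(\tilde v)\,\cE_T\,
\exp\Big(\gamma\big[\phi^c(\tilde v)+\phi(\chi_T)-\tilde v\chi_T\big]
+\frac\gamma2\int_0^T\pa_xp\;d\langle X\rangle_t\Big).$$
Both terms in the last exponent are nonnegative. Both vanish for $X^*$, which
has finite variation and gives $\phi'(\chi_T)=\tilde v$. Finally, $\cE$ is a
positive supermartingale with $\E[\cE_T]=1$, so $\E[\cE_T|\cF_0]=1$. Hence
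$\E[e^{-\gamma W_T}|\cF_0]\ge K(\tilde v)$, with equality for $X^*$. This
completes the proof of Theorem \ref{thm:eq}.\qed

\section{Construction of the Fixed Point}\label{s.construct}

\subsection{Proof of Theorem \ref{thm:fixed}}\label{ss.fixed}
Consider the functional $J$ of \eqref{eq:J} on all continuous $\psi:\R\to\R$.
Since $\psi^c\ge-\psi(0)$, it takes values in $(-\infty,\infty]$. Adding a
constant to $\psi$ does not change $J$. As $\nu$ has a finite second moment, $J$
is finite at $\psi(y)=\e y^2$ for small $\e>0$.

\medskip
\noindent\emph{Step 1: $J$ has a convex minimizer.}
If $J(\psi)<\infty$, then $\psi^c$ is finite somewhere. So $\psi^{cc}$ is a
finite convex function that lies below $\psi$ and has the same conjugate. We can
therefore choose a minimizing sequence of convex functions $\phi_n$ with
$\phi_n(0)=0$. Then $\phi_n^c\ge0$, so $\int e^{\gamma\phi_n}d\rho$ is bounded.
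By convexity,
$$e^{\gamma\phi_n(y)}\le\frac12\int_{y-1}^{y+1}e^{\gamma\phi_n(z)}\,dz
\qquad\text{and}\qquad\phi_n(y)\ge-\phi_n(-y).$$
Thus the $\phi_n$ are locally uniformly bounded. Being convex, they converge
along a subsequence to a finite convex function $\phi$ with $\phi(0)=0$, and
$\phi^c\le\liminf\phi_n^c$. Fatou's lemma, applied to both integrals, shows that
$\phi$ minimizes $J$. Define $\mu$ by \eqref{eq:mu}.

\medskip
\noindent\emph{Step 2: The first order condition.}
The convex function $\phi^c$ is finite $\nu$-a.e., hence on all of $I$. For
$v\in I$ and small $\e>0$, the bounds
$vy-\phi(y)\le\phi^c(v\pm\e)\mp\e y$ show that $vy-\phi(y)\to-\infty$ as
$|y|\to\infty$. This concave function has a unique maximizer $\zeta(v)$ unless
$\phi$ has slope $v$ on an interval, which happens for at most countably many
$v$. We discard those $v$.

Let $k$ be bounded and continuous, and let $y_\e$ maximize
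$vy-\phi(y)-\e k(y)$. Then $y_\e\to\zeta(v)$ as $\e\to0$, and
$$-\e k(\zeta(v))\le(\phi+\e k)^c(v)-\phi^c(v)\le-\e k(y_\e).$$
By dominated convergence,
$$0=\frac d{d\e}\Big|_{\e=0}J(\phi+\e k)=\int k\,d\mu-\int k(\zeta(v))\,\nu(dv).$$
So $\zeta$ pushes $\nu$ forward to $\mu$. By concavity, $\zeta(v)\le y$ if and
only if $v\le\phi'(y+)$. Hence $F_\mu(y)=F_\nu(\phi'(y+))$. As $0<F_\mu<1$ is
continuous, $\phi$ is differentiable and
\begin{equation}\label{eq:transport}
\phi'=F_\nu^{-1}\circ F_\mu .
\end{equation}
Thus $\phi'$ maps $\R$ onto $I$ and pushes $\mu$ forward to $\nu$. The function
$F_\nu^{-1}$ is $C^4$ on $(0,1)$, and $F_\mu$ has one more derivative than
$\phi$. Iterating \eqref{eq:transport} gives $\phi\in C^5$, with
$$\phi''=\frac{f_\mu}{f_\nu(\phi')}>0,\qquad
(\ln f_\mu)'(y)=\gamma\phi'(y)-\frac{y-c}\tau .$$

\medskip
\noindent\emph{Step 3: The bound $\phi''\le l$.}
In case (i), let $D=f_\mu-lf_\nu(\phi')=f_\nu(\phi')(\phi''-l)$. Then
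$$D'=f_\mu S,\qquad\text{where}\quad
S(y)=\gamma\phi'(y)-\frac{y-c}\tau+lV'(\phi'(y)).$$
Suppose that $D(y_0)>0$. Since $D\le f_\mu$ and $f_\mu$ is integrable, $D$ takes
values below $D(y_0)$ on both sides of $y_0$. So $D$ has a positive local
maximum. At that point $S=0$ and $\phi''>l$, and therefore
$$\frac{D''}{f_\mu}=S'=\big(\gamma+lV''(\phi')\big)\phi''-\frac1\tau
>(\gamma+l\kappa)\,l-\frac1\tau=0 .$$
This is impossible at a maximum. Hence $D\le0$, that is, $\phi''\le l$.

In case (ii), the inequality $(\ln f_\mu)''\ge-1/\tau$ gives
$f_\mu(y+z)\ge f_\mu(y)e^{az-z^2/(2\tau)}$ with $a=(\ln f_\mu)'(y)$. Integrating
in $z$ yields $f_\mu(y)\le(2\pi\tau)^{-1/2}$. Hence
$\phi''\le f_\mu/\delta\le l$.\qed

\subsection{Proofs of Lemmas \ref{lem:p} and \ref{lem:P}}\label{ss.lemmas}

\begin{proof}[Proof of Lemma \ref{lem:p}]
In case (i) we have $\phi''\le l<1/(\gamma\tau)$, and in case (ii) $\phi'$ is
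bounded. In both cases $e^{\gamma\phi(y)}\le Ce^{by^2/2}$ for some $b<1/\tau$.
So the Gaussian convolution $h$ is finite, is smooth for $t<T$, and solves
$\pa_th+\frac{\sigma^2}2\pa_{xx}h=0$. Its first three space derivatives extend
continuously to $t=T$. To see this near a given point, write $e^{\gamma\phi}$ as
a compactly supported $C^5$ function plus a function that vanishes near that
point. The contribution of the latter tends to $0$ there, with all its
derivatives, as $t\to T$. Hence $U,p\in C^{1,2}([0,T]\times\R)$. The equation
for $U$ is the heat equation for $e^{\gamma U}$, and its derivative in $x$ is
$\cL p=0$.

Fix $t<T$ and $x$, write $s=s_t$, and let $\eta$ be a random variable with
density proportional to $\exp(\gamma\phi(y)-(y-x)^2/(2s))$. In the convolution
$h$ we can differentiate either $e^{\gamma\phi}$ or the Gaussian kernel. This
gives
$$p=\E[\phi'(\eta)],\qquad x+\gamma sp=\E[\eta].$$
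At $(t,x)=(0,c)$ the law of $\eta$ is $\mu$, so $p(0,c)=m$. Differentiating the
density of $\eta$ in $x$ gives
$$s\,\pa_xp=\Cov(\phi'(\eta),\eta),\qquad s\,(1+\gamma s\,\pa_xp)=\Var(\eta).$$
Since $0<\phi''\le l$, we have $0<\Cov(\phi'(\eta),\eta)\le l\Var(\eta)$. This
is the stated inequality, which also holds at $t=T$, where $\pa_xp=\phi''$. In
case (i) it implies $\pa_xp\le l/(1-\gamma\tau l)$. In case (ii),
differentiating $e^{\gamma\phi}$ twice gives
$\pa_xp=\E[\phi''(\eta)]+\gamma\Var(\phi'(\eta))\le l+\gamma\sup|\phi'|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:P}]
We have $\cL\Xi=\gamma\sigma^2p-\gamma\sigma^2p+\gamma s_t\cL p=0$ and
$\Xi(0,c)=c+\gamma\tau m=0$. By the implicit function theorem, $\chi$ and $P$
are $C^{1,2}$. Also $\pa_\xi P=\pa_xp/(1+\gamma s_t\pa_xp)$, which lies in
$(0,l]$ by Lemma \ref{lem:p}. Applying $\cL$ to the identity $p=P(t,\Xi)$ gives
$$0=\cL p=\pa_tP+\pa_\xi P\;\cL\Xi+\frac{\sigma^2}2(\pa_x\Xi)^2\,\pa_{\xi\xi}P .$$
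This is \eqref{eq:P}, because $1/\pa_x\Xi=\pa_\xi\chi=1-\gamma s_t\pa_\xi P$.
Finally, let $A=\Gamma+\frac12\gamma s_tP^2$. Using $\chi+\gamma s_tP=\xi$ and
\eqref{eq:U}, we find
$$\pa_\xi A=P,\qquad
\pa_tA=\pa_tU+\frac{\gamma\sigma^2}2p^2=-\frac{\sigma^2}2\pa_xp
=-\frac{\sigma^2\pa_\xi P}{2\,\pa_\xi\chi},$$
where $U$ and $p$ are evaluated at $(t,\chi(t,\xi))$. Since $A(T,0)=\phi(0)=0$,
this gives \eqref{eq:Gamma}.
\end{proof}

\begin{remark}\label{rem:unique}
The following uniqueness statement is not used above. Let $\psi$ be convex with
$\psi(0)=0$, and let $\tilde P\in C^{1,2}$ solve \eqref{eq:P} with terminal
value $\psi'$ and $0\le\pa_\xi\tilde P\le l'<1/(\gamma\tau)$. Suppose that
$\psi'(\tilde\xi^0_T)$ has law $\nu$, where $\tilde\xi^0$ solves the
corresponding equation \eqref{eq:xi0}. Then $(\psi,\tilde P)=(\phi,P)$.

Indeed, the proof of Lemma \ref{lem:P}, read backwards, produces from $\tilde P$
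a positive solution $e^{\gamma\tilde U}$ of the backward heat equation with
terminal value $e^{\gamma\psi}$. A nonnegative solution that is continuous up to
the terminal time is the Gaussian convolution of its terminal value \cite{wi}.
So $\tilde P$ is obtained from $\psi$ by the formulas of Section \ref{s.fp}. As
$\tilde P(t,\tilde\xi^0_t)$ is a martingale, $\tilde P(0,0)=m$ and
$\tilde\chi(0,0)=c$. The Girsanov argument of Subsection \ref{ss.mm} then shows
that the law $\tilde\mu$ of $\tilde\xi^0_T$ is proportional to
$e^{\gamma\psi}\rho$. By the inequalities of Jensen and Young,
$$J(\phi)-J(\psi)\ge\int(\phi-\psi)\,d\tilde\mu+\int(\phi^c-\psi^c)\,d\nu
=\int\big(\phi(y)+\phi^c(\psi'(y))-y\psi'(y)\big)\,\tilde\mu(dy)\ge0 .$$
Since $\phi$ minimizes $J$, equality holds in Jensen's inequality. Thus
$\phi-\psi$ is constant, and it vanishes at $0$.
\end{remark}

\end{document}
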